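# Sharp large-$p$ asymptotics for the best constant of $W_0^{1,p}\hookrightarrow L^\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ercole and Pereira proved that the best constant $\Lambda_p(\Omega)$ of the embedding $W^{1,p}_0(\Omega)\hookrightarrow L^\infty(\Omega)$ satisfies $\Lambda_p^{1/p}\to1/R$, where $R$ is the inradius. We determine $\Lambda_p$ itself, up to a factor $1+o(1)$, for every bounded $C^2$ domain. The formula involves an explicit universal function of the principal curvatures. It gives a rule for which incentre the extremals select, and a smooth domain in which the extremals do not converge. We also show that the sharp Morrey constant of $\mathbb R^N$ satisfies $C_{N,p}^p\sim(ep)^{(N-1)/2}$, and we determine $\Lambda_p$ up to dimensional constants for every open set.

## 1. Introduction

Throughout, $N\ge2$, $n=N-1$, $p>N$, and $S$ is the unit sphere of $\mathbb R^N$. We write $A\sim B$ if $A/B\to1$. For a nonempty open set $\Omega\subsetneq\mathbb R^N$, let $\rho$ be the distance to $\partial\Omega$ and $R=\sup_\Omega\rho$. Points where $\rho=R$ are called *incentres*. Put
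$$
c_p(x,\Omega)=\inf\Big\{\int|\nabla u|^p:\ u\in C_c^\infty(\Omega),\ u(x)=1\Big\},\qquad \Lambda_p(\Omega)=\inf_{x\in\Omega}c_p(x,\Omega).
$$
Compactly supported Lipschitz functions vanishing outside $\Omega$ may also be used as competitors. The number $\Lambda_p$ is the best constant in $\Lambda_p\|u\|_\infty^p\le\|\nabla u\|_p^p$ on $W_0^{1,p}(\Omega)$. For bounded $\Omega$, we denote by $u_p$ any nonnegative extremal with $\max u_p=1$, and by $x_p$ its maximum point. Thus $\Lambda_p=c_p(x_p,\Omega)$.

### Known results

For a ball, Talenti [T] (see also [EP1]) found
$$
\Lambda_p(B_R)=|S|\Big(\frac{p-N}{p-1}\Big)^{p-1}R^{N-p}\le |S|e^{-n}R^{N-p}.\tag{1}
$$
For bounded smooth domains, Ercole and Pereira [EP1] proved that $\Lambda_p^{1/p}\to1/R$. Their argument shows that every sequence $p\to\infty$ has a subsequence along which $x_p$ tends to an incentre $a$ and $u_p\to U_a$ uniformly. Here $U_a$ is the unique viscosity solution of
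$$\Delta_\infty U=0\ \text{ in }\Omega\setminus\{a\},\qquad U(a)=1,\qquad U|_{\partial\Omega}=0,$$
and $a$ is its only maximum point.

Later work includes the following.

- Ercole and Pereira [EP2] proved the pointwise limit $c_p(x,\Omega)^{1/p}\to1/\rho(x)$.
- Brasco, Prinari and Zagati [BPZ] extended $\Lambda_p^{1/p}\to1/R$ to all open sets. They also proved $C_{N,p}\to1$, where $C_{N,p}$ is the sharp constant in Morrey's inequality $[u]_{C^{0,1-N/p}(\mathbb R^N)}\le C_{N,p}\|\nabla u\|_p$. Related inradius bounds are in [BB].
- Hynd and Lindgren [HL] proved that $u_p$ is unique when $\Omega$ is bounded and convex.
- Hynd, Larson and Lindgren [HLL, Theorem A] proved, in our notation,
$$c_p(e_N,\{x_N>0\})=2^{n}C_{N,p}^{-p}.\tag{2}$$

The limits above concern $p$-th roots, so they determine $\Lambda_p$, $c_p$ and $C_{N,p}^p$ only up to a factor $e^{o(p)}$. To my knowledge, an asymptotic equivalent of $\Lambda_p$ was known only for balls, and no rule for selecting among incentres was known.

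### New results

Let
$$M(v)=e^{v^2/2}\int_v^\infty e^{-\tau^2/2}\,d\tau$$
be the Gaussian Mills ratio. The function $1-vM(v)=\int_0^\infty\tau e^{-v\tau-\tau^2/2}d\tau$ decreases from $\infty$ to $0$ on $\mathbb R$, and it is $\sim v^{-2}$ as $v\to+\infty$. So each $\kappa<1$ equals $vM(v)$ for exactly one $v$. With this $v$, define
$$
g(\kappa)=\frac{\sqrt{1-\kappa}}{M(v)}\exp\Big(-\frac12-\frac{v(1-\kappa)}{2M(v)}\Big),\qquad \mu(\kappa)=\sqrt{\frac{2\pi}{1-\kappa}}\;g(\kappa).\tag{3}
$$
Then $g(\kappa)\to1/e$ as $\kappa\uparrow1$. We set $g=1/e$ on $[1,\infty)$, so that $g$ is positive and continuous on $\mathbb R$. Also $\mu(0)=2/\sqrt e$, and $\mu$ is increasing, since $(\log\mu)'(\kappa)=1/(2M(v)^2)$.

The principal curvatures $\kappa_1,\dots,\kappa_n$ of $\partial\Omega$ are taken positive for balls.

**Theorem 1.** *Let $\Omega$ be a bounded $C^2$ domain, and set*
$$F_p(x)=\int_{\partial\Omega}\prod_{i=1}^n g\big(R\kappa_i(z)\big)\,\frac{d\sigma(z)}{|z-x|^{p-1}}.$$
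*Then, as $p\to\infty$,*
$$\Lambda_p(\Omega)\sim\min_\Omega F_p\sim F_p(x_p).$$

No convexity or nondegeneracy is assumed. The theorem follows from a pointwise statement. Let $\Gamma(a)=\{z\in\partial\Omega:|z-a|=\rho(a)\}$. Call $a\in\Omega$ *regular* if $\Omega$ is of class $C^2$ near every point of $\Gamma(a)$.

**Theorem 2.** *Let $a$ be a regular point of an open set $\Omega$. Let $\Sigma$ be a compact neighbourhood of $\Gamma(a)$ in the $C^2$ part of $\partial\Omega$. Then, as $(x,p)\to(a,\infty)$,*
$$c_p(x,\Omega)\sim\int_\Sigma\prod_{i=1}^n g\big(\rho(a)\kappa_i(z)\big)\,\frac{d\sigma(z)}{|z-x|^{p-1}}.$$

The next result needs no regularity. For $\theta\in S$ put
$$r_p(x,\theta)=\inf\{|z-x|:\ z\notin\Omega,\ \angle(z-x,\theta)\le p^{-1/2}\}\in(0,\infty].$$

**Theorem 3.** *(a) $C_{N,p}^{\,p}\sim(ep)^{(N-1)/2}$ as $p\to\infty$.*

*(b) There are $C$ and $p_0$, depending only on $N$, such that for all open $\Omega\subsetneq\mathbb R^N$, all $x\in\Omega$ and all $p\ge p_0$,*
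$$C^{-1}\int_S r_p(x,\theta)^{N-p}d\theta\le c_p(x,\Omega)\le C\int_S r_p(x,\theta)^{N-p}d\theta .$$

Call a regular incentre $a$ *nondegenerate* if $R\kappa_i(z)<1$ for all $i$ and all $z\in\Gamma(a)$. Then $\Gamma(a)$ is finite, and we set
$$\nu_z=\frac{z-a}R,\quad \mu_z=\prod_{i=1}^n\mu(R\kappa_i(z)),\quad \mathcal E_a(\zeta)=\sum_{z\in\Gamma(a)}\mu_ze^{\zeta\cdot\nu_z},\quad W(a)=\inf_{\zeta\in\mathbb R^N}\mathcal E_a(\zeta).$$
Since $a$ maximizes $\rho$, the convex hull of the $\nu_z$ contains $0$. Hence $W(a)>0$.

**Theorem 4.** *Let $\Omega$ be bounded and open. Suppose that every incentre $a$ is regular and nondegenerate, and satisfies at least one of the following:*

1. *$0$ is interior to the convex hull of the $\nu_z$;*
2. *the $\nu_z$ are affinely independent;*
3. *$\Omega$ is convex.*

*Then $W$ attains its minimum $W_*$ over the incentres, and*
$$\Lambda_p(\Omega)\sim W_*\,p^{-(N-1)/2}R^{N-p}.$$
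*Every limit point of $x_p$ minimizes $W$. If $x_p\to a$ along a sequence and $a$ satisfies condition 1, then along that sequence*
$$x_p=a+R\zeta_a/p+o(1/p),$$
*where $\zeta_a$ is the unique minimizer of $\mathcal E_a$.*

In this setting the limit of [EP1] is refined to
$$\Lambda_p^{1/p}=\frac1R\Big(1-\frac{N-1}2\,\frac{\log p}p+\frac{\log(R^NW_*)}p+o(1/p)\Big).$$
If, in addition, $\Omega$ is a smooth domain and $W$ has a unique minimizer $a$, then the whole family $u_p$ converges to $U_a$. In general, the passage to a subsequence in [EP1] cannot be avoided.

**Theorem 5.** *For every $N\ge2$ there is a bounded $C^\infty$ domain in which, for any choice of extremals, neither $x_p$ nor $u_p$ converges as $p\to\infty$.*

**Method.** We bound $c_p$ from below by a family of curves, as in the method of extremal length, and from above by a test function. The constructions are motivated by a formal computation. Near a shortest segment to the boundary, the substitution $1-u=t+\phi(\sqrt p\,x',t)/p$ turns $|\nabla u|^p$ into $\exp(\phi_t+\frac12|\nabla'\phi|^2)$. Functionals of this type appear in Evans's approach to weak KAM theory [Ev] and in entropy-penalized transport [P]. The profiles in Section 2 come from the Gaussian solutions of this problem. The proofs do not use the formal computation.

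## 2. One-dimensional profiles

Let $\mathcal Y=\{y\in C^\infty[0,1]:y(0)=y(1)=0\}$. For $\lambda\ge0$ and $y\in\mathcal Y$ define
$$
L(\lambda,y)=\int_0^1\log(t+\lambda y)\,dt-\frac12\log\Big(1+\lambda\int_0^1y'^2dt\Big),
$$
$$
U(\lambda,y)=-1-\frac12\int_0^1\log\big(1-\lambda y'-\lambda(1-\lambda y/t)^2\big)\,dt .
$$
We set $L=-\infty$ unless $y\ge0$. We set $U=+\infty$ unless both $1-\lambda y/t$ and the argument of the logarithm in $U$ are positive on $[0,1]$.

**Lemma 6.** *Let $\bar\lambda,\varepsilon>0$. There are finite sums $y^\pm_\lambda=\sum_j\chi_j^\pm(\lambda)y_j^\pm$, with $y_j^\pm\in\mathcal Y$ and $\chi_j^\pm$ continuous, such that for all $\lambda\in[0,\bar\lambda]$,*
$$L(\lambda,y_\lambda^-)>\log g(1-\lambda)-\varepsilon,\qquad U(\lambda,y_\lambda^+)<\log g(1-\lambda)+\varepsilon .$$

*Proof.* We first treat a single $\lambda$. For $\lambda=0$ take $y=0$. For $\lambda>0$ write $\kappa=1-\lambda=v_1M(v_1)$, and define $s(t)$ on $(0,1]$ parametrically by
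$$t=A\int_v^\infty e^{-\tau^2/2}d\tau,\qquad s=Ae^{-v^2/2}\qquad(v\ge v_1),\qquad A=\frac{e^{v_1^2/2}}{M(v_1)}.$$
Then $dt=-s\,dv$, and
$$s'=v,\qquad s''=-1/s,\qquad t/s=M(v),\qquad s(0+)=0.$$
Integrating in the variable $v$ gives
$$\int_0^1s'^2=1+\frac{v_1}{M(v_1)}=1+\kappa s(1)^2,\qquad \int_0^1\log s=\log A-\frac12\int_0^1s'^2=\log\frac{g(\kappa)}{\sqrt\lambda}.\tag{4}$$

*The profile for $L$.* The function $y=(s/s(1)-t)/\lambda$ lies in $H_0^1(0,1)$, and it is nonnegative because $s$ is concave. By (4), $1+\lambda\int y'^2=1/(\lambda s(1)^2)$, so the formula for $L$ gives exactly $\log g(\kappa)$. Approximate $y$ in $H^1_0$ by nonnegative elements of $\mathcal Y$. The values of $L$ converge, by dominated convergence.

*The profile for $U$.* Put $q=1-ts'/s=1-vM(v)$. This function is positive and increasing in $t$, with $q(0+)=0$ and $q(1)=\lambda$. Since $q\sim v^{-2}$ as $t\to0$, we have $\log q\in L^1(0,1)$. From $s''=-1/s$ we get
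$$tq'+q-q^2=t^2/s^2 .$$
For small $\delta>0$ set
$$q_\delta(t)=q(\delta+(1-\delta)t),\qquad y_\delta=t(\lambda-q_\delta)/\lambda^2\in\mathcal Y.$$
Then $1-\lambda y_\delta/t=q_\delta/\lambda>0$. The argument of the logarithm in $U$ is $P_\delta/\lambda$, where $P_\delta=tq_\delta'+q_\delta-q_\delta^2$.

Fix $t_0\in(0,1/2)$ with $q(2t_0)\le1/2$. For $t,\delta\le t_0$ we have $P_\delta\ge q_\delta/2>0$ and $q_\delta\ge q$. Moreover $P_\delta\to t^2/s^2$ locally uniformly on $(0,1]$. Hence $P_\delta>0$ on $[0,1]$ for small $\delta$. Fatou's lemma and (4) give
$$\limsup_{\delta\to0}U(\lambda,y_\delta)\le-1+\frac12\log\lambda-\int_0^1\log\frac ts\,dt=\log g(\kappa).$$

*Patching.* A profile that satisfies one of the required strict inequalities at $\lambda$ also satisfies it at nearby values of $\lambda$.

For fixed $\lambda$, each inequality defines a convex set of profiles. For $U$, this holds because the argument of the logarithm is concave in $y$. For $L$, the inequality $L>c$ says that the concave functional $\exp\int\log(t+\lambda y)$ exceeds the convex functional $e^c(1+\lambda\int y'^2)^{1/2}$. A finite partition of unity on $[0,\bar\lambda]$ completes the proof. ∎

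## 3. Reduction to the sphere and a Laplace lemma

In Sections 3 and 4 we prove Theorem 2. Take sequences $x_k\to a$ and $p=p_k\to\infty$. It suffices to prove the assertion along a subsequence. Put
$$\Omega_k=\frac{\Omega-x_k}{\rho(x_k)},\qquad \Omega_\infty=\frac{\Omega-a}{\rho(a)},\qquad Z=S\cap\partial\Omega_\infty.$$
Let $\varrho_k(\theta)\in[1,\infty]$ be the radius at which the ray in direction $\theta$ first leaves $\Omega_k$.

At points of $Z$, the boundary $\partial\Omega_\infty$ is tangent to $S$. By the implicit function theorem, $\varrho_k\to\varrho_\infty$ in $C^2$ on a neighbourhood $V_0$ of $Z$. By compactness there is $\eta>0$ such that, for large $k$, the set $\partial\Omega_k\cap\{|z|<e^{3\eta}\}$ lies in the graph of $\varrho_k$ over a fixed compact subset of $V_0$.

Choose a smooth nondecreasing $\chi$ with $\chi(s)\le s$, equal to $s$ on $[0,\eta]$ and constant on $[2\eta,\infty]$. Set $h_k=\chi(\log\varrho_k)$ and $h=\chi(\log\varrho_\infty)$. Then:

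- $h_k\to h$ in $C^2(S)$, $\min h_k=0$, and $Z=\{h=0\}$.
- $\Omega_k^-:=\{r\theta:0\le r<e^{h_k(\theta)}\}\subset\Omega_k$.
- $e^{h_k(\theta)}\theta\in\partial\Omega_k$ for large $k$ and all $\theta$ in a fixed neighbourhood of $Z$.
- On $Z$ we have $\nabla h=0$, and $H:=\nabla^2h$ has eigenvalues $\lambda_i=1-\rho(a)\kappa_i\ge0$.

Write $\xi_k=\nabla h_k$ and $\mathcal I_k=\int_Se^{-ph_k}d\theta$. Since $h_k$ has a zero and is bounded in $C^2$,
$$\mathcal I_k\ge cp^{-n/2}.\tag{5}$$
Thus exponentially small terms are negligible. After passing to a subsequence, the measures $\mathcal I_k^{-1}e^{-ph_k}d\theta$ converge weakly to a probability measure $m$ supported on $Z$.

Both sides of Theorem 2 scale with exponent $N-p$. On the graph of $e^{h_k}$ we have $d\sigma=e^{nh_k}\sqrt{1+|\xi_k|^2}\,d\theta$. So Theorem 2 reduces to
$$\frac{c_p(0,\Omega_k)}{\mathcal I_k}\longrightarrow\int_Z\prod_{i=1}^ng(1-\lambda_i)\,dm.\tag{6}$$

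Let $K=[0,1]\times Z$. We say that a statement holds *near $Z$* if it holds for all $t\in[0,1]$, all $\theta$ in a fixed neighbourhood of $Z$, and all large $k$.

A *field* is a continuous family $Q(t,\theta)$ of symmetric endomorphisms of $T_\theta S$, for $(t,\theta)\in[0,1]\times S$. We write $Q[\xi]=\langle Q\xi,\xi\rangle$. On $K$ the eigenvalues of $HQ$ are real, since they are those of $H^{1/2}QH^{1/2}$. Call $Q$ *admissible* if all eigenvalues of $I+HQ$ are positive on $K$. This is an open condition.

**Lemma 7.** *Let $\Psi_k\to\Psi$ in $C^1([0,1]\times S;\mathbb R\times S)$. Suppose that $\Psi$ is the identity on $K$ and that $d\Psi$ is invertible on $K$. Then $\Psi_k$ is injective near $Z$.*

*Proof.* Otherwise, along a subsequence, there are distinct points $\alpha_k,\beta_k$ with the same image under $\Psi_k$, both converging to points of $K$. The two limits coincide, because $\Psi$ is the identity on $K$. In a chart, divide $\Psi_k(\alpha_k)-\Psi_k(\beta_k)=0$ by $|\alpha_k-\beta_k|$. In the limit we obtain a unit vector in the kernel of $d\Psi$, a contradiction. ∎

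The next lemma replaces Laplace's method. It requires no information on the structure of $Z$.

**Lemma 8.** *Let $Q$ be admissible and let $f\ge0$ be continuous on $[0,1]\times S$.*

*(a) For some $c>0$, $\;h_k+\frac12Q[\xi_k]\ge ch_k$ near $Z$.*

*(b) For every sufficiently small neighbourhood $V$ of $Z$,*
$$\frac1{\mathcal I_k}\int_0^1\!\!\int_Vf\,e^{-p(h_k+\frac12Q[\xi_k])}d\theta\,dt\longrightarrow\int_0^1\!\!\int_Z\frac{f}{\sqrt{\det(I+HQ)}}\,dm\,dt.$$

*Proof.* For small $\delta>0$, the fields $Q_\pm=Q\pm\delta I$ are admissible. On $K$, let $T_\pm$ be the principal square root of $I+HQ_\pm$, and put $E_\pm=Q_\pm(I+T_\pm)^{-1}$. These matrices are continuous on $K$. They are symmetric, by the identity $Q\varphi(HQ)=\varphi(QH)Q$ for holomorphic $\varphi$. Since $HE_\pm=T_\pm-I$,
$$2E_\pm+E_\pm HE_\pm=Q_\pm,\qquad\det(I+E_\pm H)=\sqrt{\det(I+HQ_\pm)}.$$
Replace $E_\pm$ by smooth fields on $[0,1]\times S$ for which these identities hold on $K$ with errors less than $\delta/2$.

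Define $\Phi_k^\pm(t,\theta)=\exp_\theta(E_\pm\xi_k)$, using the exponential map of $S$. Taylor's formula along geodesics gives
$$h_k\circ\Phi_k^\pm=h_k+\tfrac12(2E_\pm+E_\pm HE_\pm)[\xi_k]+o(|\xi_k|^2),$$
uniformly as $k\to\infty$ and $\operatorname{dist}(\theta,Z)\to0$. Therefore, near $Z$,
$$0\le h_k\circ\Phi_k^-\le h_k+\tfrac12Q[\xi_k]\le h_k\circ\Phi_k^+.\tag{7}$$
Applying (7) to the admissible field $(1+\beta)Q$, with $\beta>0$ small, gives (a) with $c=\beta/(1+\beta)$.

By (a) and (5), we may replace $V$ in (b) by any smaller neighbourhood of $Z$. The maps $\Phi_k^\pm$ converge in $C^1$. Their limits fix $Z$ pointwise and have $\theta$-differential $I+E_\pm H$ there. Lemma 7, applied to $(t,\Phi_k^\pm)$, shows that $\Phi_k^\pm(t,\cdot)$ is a diffeomorphism of a small $V$ onto its image. By the inverse function theorem, which applies uniformly in $k$ and $t$, this image contains a fixed neighbourhood of $Z$ for large $k$.

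Now insert (7) in the integral and change variables by $\Phi_k^\pm$. If $V$ is small and $k$ is large, the new amplitude is within $\delta$ of a fixed continuous extension of $f/\det(I+E_\pm H)$ from $K$. Hence all limit points of the left side of (b) lie between
$$\iint\frac{f\,dm\,dt}{\det(I+E_+H)}-\delta\qquad\text{and}\qquad\iint\frac{f\,dm\,dt}{\det(I+E_-H)}+\delta .$$
Let $\delta\to0$. ∎

## 4. Proof of Theorem 2

In this section $Y$ is a smooth field vanishing at $t=0$ and $t=1$. Then $B=Y/t$ is also a smooth field. A subscript $t$ denotes a derivative.

**Proposition 9 (lower bound).** *Suppose $D:=\det(I+BH)>0$ on $K$, and put $Q=\int_0^1Y_t^2\,dt$. Then*
$$\liminf_k\frac{c_p(0,\Omega_k)}{\mathcal I_k}\ge\int_Z\frac{\exp\int_0^1\log(t^nD)\,dt}{\sqrt{\det(I+HQ)}}\,dm .$$

*Proof.* Consider the curves
$$X_k(t,\theta)=e^{h_k}(t\theta+Y\xi_k)=te^{h_k}(\theta+B\xi_k).$$
Near $Z$, they join $0$ to $\partial\Omega_k$. In polar coordinates $X_k$ is the map
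$$\Psi_k(t,\theta)=\Big(te^{h_k}|\theta+B\xi_k|,\ \frac{\theta+B\xi_k}{|\theta+B\xi_k|}\Big).$$
These maps converge in $C^1$. The limit is the identity on $K$, with differential $\operatorname{diag}(1,I+BH)$ there.

Fix $\delta>0$. By Lemma 7, for small $V$ and large $k$, the map $X_k$ is injective on $(0,1]\times V$. Its Jacobian there is at least $e^{-\delta}t^nD$. Also $|\partial_tX_k|^2=e^{2h_k}(1+|Y_t\xi_k|^2)$.

Let $u\in C_c^\infty(\Omega_k)$ satisfy $u(0)=1$, and extend it by zero. For $\theta\in V$ we have $1\le\int_0^1|\nabla u(X_k)||\partial_tX_k|\,dt$. With $p'=p/(p-1)$, Hölder's inequality gives
$$\int_0^1|\nabla u(X_k)|^p\,t^nD\,dt\ge e^{-ph_k}T^{1-p},\qquad T=\int_0^1(1+|Y_t\xi_k|^2)^{p'/2}(t^nD)^{-\frac1{p-1}}dt .$$
We have $(1+s)^{p'/2}\le1+p's/2$ for $s\ge0$. Moreover, uniformly in $\theta\in V$,
$$(t^nD)^{-1/(p-1)}=1-\frac{\log(t^nD)}{p-1}+O(p^{-2})\quad\text{in }L^1(0,1).$$
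Consequently
$$(p-1)(T-1)\le-\int_0^1\log(t^nD)\,dt+\frac p2Q[\xi_k]+O(|\xi_k|^2+1/p).$$
The error is less than $\delta$ near $Z$. Since $T^{1-p}\ge e^{-(p-1)(T-1)}$, integration over a small $V$ yields
$$\int|\nabla u|^p\ge e^{-2\delta}\int_V\exp\Big(\int_0^1\log(t^nD)\,dt\Big)e^{-p(h_k+\frac12Q[\xi_k])}d\theta .$$
The field $Q$ is nonnegative, hence admissible. Take the infimum over $u$, apply Lemma 8(b), and let $\delta\to0$. ∎

**Proposition 10 (upper bound).** *Put $Q=-Y_t-(I-BH)(I-HB)$. If $Q$ and $-B$ are admissible, then*
$$\limsup_k\frac{c_p(0,\Omega_k)}{\mathcal I_k}\le\int_Z\exp\Big(-n-\frac12\int_0^1\log\det(I+HQ)\,dt\Big)dm .$$

*Proof.* On $\Omega_k^-$ use the coordinates $X=te^{h_k(\theta)}\theta$, so that $dX=e^{Nh_k}t^n\,dt\,d\theta$. Let $b(t,\theta)$ be a smooth function vanishing at $t=0$ and $t=1$, and put
$$w=t+\tfrac12Y[\xi_k]+b/p .$$
Then $w=0$ at the origin and $w=1$ on $\partial\Omega_k^-$.

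*Step 1: the gradient.* The chain rule gives
$$e^{2h_k}|\nabla_Xw|^2=w_t^2+|w_t\xi_k-t^{-1}\nabla_\theta w|^2 .$$
Put $\omega=|\xi_k|^2+1/p$. Uniformly in $t$,
$$w_t=1+\tfrac12Y_t[\xi_k]+b_t/p,\qquad t^{-1}\nabla_\theta w=(\nabla^2h_k)B\xi_k+O(\omega).$$
Hence
$$e^{2h_k}|\nabla_Xw|^2=1-Q[\xi_k]+2b_t/p+O\big(\omega^{3/2}+\omega\|h_k-h\|_{C^2}\big).$$
Fix $\delta>0$ so small that $Q-\delta I$ is admissible. Near $Z$ the error term is at most $\delta\omega$, and $Nh_k\le\delta/2$. Using $1+s\le e^s$, we obtain near $Z$
$$e^{Nh_k}|\nabla_Xw|^p\le e^{\delta+b_t}\,e^{-p(h_k+\frac12(Q-\delta I)[\xi_k])}.\tag{8}$$

*Step 2: a global competitor.* By Lemma 8(a) applied to $-B$, near $Z$ we have
$$\frac w{|X|}\le\exp\big(-h_k+\tfrac12B[\xi_k]+O(1/p)\big)\le\exp\big(-ch_k+O(1/p)\big).\tag{9}$$
Choose an open neighbourhood $V$ of $Z$ such that (8) and (9) hold on $\overline V$ and Lemma 8(b) applies to $Q-\delta I$.

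For large $k$, the functions $h_k$ have a common positive lower bound on $S\setminus V$. So there is $\gamma\in(0,1)$, independent of $k$, such that
$$w<\gamma|X|\ \text{ for }\theta\in\partial V,\ t>0,\qquad \gamma e^{h_k}\ge1\ \text{ on }S\setminus V.$$
Define $\tilde w=\max(w,\gamma|X|)$ for $\theta\in V$, and $\tilde w=\gamma|X|$ otherwise. This function is continuous, has bounded gradient, vanishes at $0$, and is at least $1$ on $\partial\Omega_k^-$. Thus $(1-\tilde w)_+$, extended by zero outside $\Omega_k^-$, is a competitor, and
$$c_p(0,\Omega_k)\le\int_0^1\!\!\int_V|\nabla_Xw|^pe^{Nh_k}t^n\,d\theta\,dt+C\gamma^p .$$
Apply (5), (8) and Lemma 8(b), and then let $\delta\to0$. This gives
$$\limsup_k\frac{c_p(0,\Omega_k)}{\mathcal I_k}\le\int_Z\int_0^1\frac{t^ne^{b_t}}{\sqrt{\det(I+HQ)}}\,dt\,dm.\tag{10}$$

*Step 3: the choice of $b$.* For $\varepsilon>0$ let $f_\varepsilon=(t+\varepsilon)^n\det(I+HQ)^{-1/2}$ on $K$. Choose a smooth $\ell$ on $[0,1]\times S$ with $|\ell-\log f_\varepsilon|\le\varepsilon$ on $K$. Set
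$$b(t,\theta)=t\int_0^1\ell(\tau,\theta)\,d\tau-\int_0^t\ell(\tau,\theta)\,d\tau.$$
The integrand in (10) is then at most $\exp(2\varepsilon+\int_0^1\log f_\varepsilon\,dt)$. Let $\varepsilon\to0$ and use $\int_0^1\log t^n\,dt=-n$. ∎

**Proof of (6).** Let $\bar\lambda>0$ bound the eigenvalues of $H$ on $Z$, and take the profiles of Lemma 6. On $K$, define by functional calculus
$$Y^\pm(t,\theta)=\sum_jy_j^\pm(t)\,\chi_j^\pm(H(\theta)).$$
These matrices are diagonal in an eigenbasis of $H$.

In that basis one sees that $Y^-$ satisfies the hypothesis of Proposition 9, and that the integrand there equals $\prod_ie^{L(\lambda_i,y^-_{\lambda_i})}$. Likewise $Y^+$ satisfies the hypotheses of Proposition 10, and the integrand there equals $\prod_ie^{U(\lambda_i,y^+_{\lambda_i})}$.

The matrices $\chi_j^\pm(H)$ are only continuous on $Z$, so we approximate them uniformly on $Z$ by smooth symmetric fields on $S$. The hypotheses of both propositions are open under this approximation, and both bounds are continuous. Therefore all limit points of $c_p(0,\Omega_k)/\mathcal I_k$ lie between $e^{-n\varepsilon}$ and $e^{n\varepsilon}$ times the right side of (6). Letting $\varepsilon\to0$ proves (6), and with it Theorem 2. ∎

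## 5. Proofs of Theorems 3 and 1

**Proof of Theorem 3(a).** Apply Theorem 2 to a half-space:
$$c_p(e_N,\{x_N>0\})\sim g(0)^n\int_{\{y\in\mathbb R^n:|y|\le1\}}(1+|y|^2)^{\frac{1-p}2}dy\sim\frac{\mu(0)^n}{p^{n/2}}=\frac{2^n}{(ep)^{n/2}}.\tag{11}$$
Now use (2). ∎

Morrey's inequality gives $c_p(x,\Omega)\ge C_{N,p}^{-p}\rho(x)^{N-p}$. Together with (1) and domain monotonicity, this shows that every open set of finite inradius satisfies
$$(1+o(1))(ep)^{-n/2}\le R^{p-N}\Lambda_p(\Omega)\le|S|e^{-n}.$$
For bounded $\Omega$, the same inequalities give $(R/\rho(x_p))^{p-N}\le Cp^{n/2}$. Hence
$$R-\rho(x_p)=O(p^{-1}\log p).\tag{12}$$

**Proof of Theorem 3(b).** Let $x=0$ and $\alpha=p^{-1/2}$, with $p$ large. All constants depend only on $N$.

*Lower bound.* Let $u$ be a competitor and let $z\notin\Omega$. We claim that the energy of $u$ in the cone of half-aperture $\alpha$ about $z$ is at least $c\alpha^n|z|^{N-p}$.

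By scaling and rotation, assume $z=e_N$. Use the curves
$$t\mapsto te_N+\min(t,1-t)y,\qquad y\perp e_N,\quad|y|<\alpha.$$
They join $0$ to $z$ inside the cone and have speed at most $\sqrt{1+1/p}$. They define an injective map of $(t,y)$, for $0<t<1$, with Jacobian $J=\min(t,1-t)^n$. Along each curve, Hölder's inequality gives
$$\int_0^1|\nabla u|^pJ\,dt\ge e^{-1/2}\Big(\int_0^1J^{-\frac1{p-1}}dt\Big)^{1-p}=e^{-1/2}2^{-n}\Big(\frac{p-N}{p-1}\Big)^{p-1}\ge c.$$
Integrating in $y$ proves the claim.

It follows that the energy in the cone of half-aperture $2\alpha$ about $\theta$ is at least $c\alpha^nr_p(0,\theta)^{N-p}$. Integrate over $\theta\in S$. Each nonzero point lies in these cones for a set of $\theta$ of measure at most $C\alpha^n$, which gives the lower bound.

*Upper bound.* Take a maximal $\alpha/2$-separated set $\{\theta_j\}$ in $S$. Let $r_j$ be the infimum of $|z|$ over $z\notin\Omega$ with $\angle(z,\theta_j)\le\alpha/2$. Then $\Omega$ contains the intersection of the half-spaces $\{z\cdot\theta_j<r_j\cos(\alpha/2)\}$ with $r_j<\infty$.

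The minimum of nonnegative competitors for these half-spaces is a competitor for $\Omega$. Since $\cos(\alpha/2)^{-p}$ is bounded, (11) gives
$$c_p(0,\Omega)\le C\alpha^n\sum_jr_j^{N-p}.$$
The open caps of radius $\alpha/4$ about the $\theta_j$ are disjoint, and $r_p(0,\cdot)\le r_j$ on the $j$-th cap. This proves the upper bound. ∎

**Proof of Theorem 1.** Integrating over a boundary ball of radius $\rho(x)/p$ about a nearest point to $x$ gives $F_p(x)\ge cp^{-n}\rho(x)^{N-p}$. So $F_p$ has a minimizer $x_p'$ in $\Omega$. At an incentre we have $F_p\le CR^{1-p}$, and therefore $\rho(x_p')\to R$. By (12), also $\rho(x_p)\to R$.

Every sequence $p\to\infty$ thus has a subsequence along which $x_p$ and $x_p'$ converge to incentres. Along it, Theorem 2 with $\Sigma=\partial\Omega$ gives
$$F_p(x_p')\le F_p(x_p)\sim c_p(x_p,\Omega)=\Lambda_p\le c_p(x_p',\Omega)\sim F_p(x_p').\qquad∎$$

## 6. Proof of Theorem 4, and examples

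Fix an incentre $a$. Choose small disjoint compact neighbourhoods $\Sigma_z\subset\partial\Omega$ of the points $z\in\Gamma(a)$, and put $d_z=\operatorname{dist}(\cdot,\Sigma_z)$. By nondegeneracy, $d_z$ is $C^1$ near $a$, with $\nabla d_z(a)=-\nu_z$. Also $\rho=\min_zd_z$ near $a$.

The Hessian of $\log|\cdot-a|$ on $\Sigma_z$ at $z$ has eigenvalues $R^{-2}(1-R\kappa_i(z))>0$. Theorem 2 and the ordinary Laplace method therefore give, as $(x,p)\to(a,\infty)$,
$$p^{n/2}R^{p-N}c_p(x,\Omega)\sim\sum_z\mu_ze^{\ell_z(x)},\qquad\ell_z(x)=p\log\frac R{d_z(x)}.\tag{13}$$
In the same limit, uniformly for bounded $\zeta$,
$$\ell_z(x+R\zeta/p)=\ell_z(x)+\zeta\cdot\nu_z+o(1).\tag{14}$$
Testing with $x=a+R\zeta/p$, for all $a$ and $\zeta$, gives
$$\limsup_{p\to\infty}p^{n/2}R^{p-N}\Lambda_p\le\inf W.\tag{15}$$

Now take any sequence along which $x_p$ converges. By (12), the limit $a$ is an incentre. By (13) and (15), the numbers $\ell_z(x_p)$ are bounded above. Put $\zeta_p=p(x_p-a)/R$. We claim that
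$$\liminf\sum_z\mu_ze^{\ell_z(x_p)}\ge W(a).\tag{16}$$

*Case 1.* We have $\ell_z(x_p)=\zeta_p\cdot\nu_z+o(|\zeta_p|)$, and $\max_z\zeta\cdot\nu_z\ge c|\zeta|$ for all $\zeta$. So $\zeta_p$ is bounded, and the sum in (16) equals $\mathcal E_a(\zeta_p)+o(1)$.

*Case 2.* Fix $T>0$. By affine independence there are bounded $\zeta_p'\in\mathbb R^N$ and $\tau_p\in\mathbb R$ such that
$$\max(\ell_z(x_p),-T)=\zeta_p'\cdot\nu_z+\tau_p\quad\text{for all }z\in\Gamma(a).$$
Since $\rho\le R$, (14) yields
$$0\le\max_z\ell_z(x_p-R\zeta_p'/p)\le\tau_p+o(1).$$
The sum in (16) is therefore at least $W(a)-e^{-T}\sum_z\mu_z-o(1)$. Let $T\to\infty$.

*Case 3.* For $x$ near $a$, the ray from $x$ in direction $\nu_z$ meets $\Sigma_z$ no later than it meets the supporting hyperplane at $z$. Thus $d_z(x)\le R-\nu_z\cdot(x-a)$. Hence $\ell_z(x_p)\ge\zeta_p\cdot\nu_z$, and the sum is at least $\mathcal E_a(\zeta_p)$.

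This proves (16). By (13), (15) and (16), we have $W(a)=\inf W$, and $p^{n/2}R^{p-N}\Lambda_p\to\inf W$ along the sequence. Every sequence has a subsequence along which $x_p$ converges, so the full limit holds.

In Case 1 we also get $\mathcal E_a(\zeta_p)\to\min\mathcal E_a$. As $\mathcal E_a$ is then strictly convex and coercive, $\zeta_p\to\zeta_a$. ∎

**Examples.** Theorem 4 gives the following values.

| Domain | $W_*=\lim p^{n/2}R^{p-N}\Lambda_p$ |
|---|---|
| Cube | $2N(4/e)^{n/2}$ |
| Simplex whose facets carry fractions $\beta_j$ of the surface area | $(4/e)^{n/2}\prod_j\beta_j^{-\beta_j}$ |
| Annulus with radii $r_1<r_2$, where $R=(r_2-r_1)/2$ | $2\big(\mu(R/r_2)\,\mu(-R/r_1)\big)^{n/2}$ |

Theorem 2 also handles degenerate contact. Consider an ellipsoid with semi-axes $R=\alpha_1=\dots=\alpha_d<\alpha_{d+1}\le\dots\le\alpha_N$. By [HL] and symmetry, $x_p$ is the centre. The contact set is a sphere of dimension $d-1$. Laplace's method in the directions normal to it gives
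$$\Lambda_p\sim|S^{d-1}|\,e^{1-d}\prod_{j>d}\mu(R^2/\alpha_j^2)\;p^{-(N-d)/2}R^{N-p}.$$
For $d=N$ this agrees with the exact formula (1).

## 7. Proof of Theorem 5

We build two chambers of inradius $1$ whose Laplace integrals are alternately much smaller than each other.

**The profiles.** On $S$ let $\tau(\theta)=1-\sum_j\theta_j^4$. This function is even and nonnegative, and it vanishes exactly at the points $\pm e_j$. Let $A(s)$ be the measure of $\{\tau<s\}$, so that $A(s)>0$ for $s>0$ and $A(0+)=0$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and a small $\eta>0$.

Starting from $s_0=1$, choose positive numbers $s_k$, $\varepsilon_k$, $p_k$ successively for $k\ge1$, so that:

- $s_k\le s_{k-1}/2$ and $A(2s_k)\le A(s_{k-1})/k$;
- $\varepsilon_k\|\chi(\tau/s_k)\|_{C^k}\le2^{-k}\eta$, and $\varepsilon_kp_j\le2^{-k}$ for $1\le j<k$;
- $p_k\ge N+k$ and $e^{-p_k\varepsilon_k}\le A(s_{k-1})/k$.

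For $i=0,1$ set
$$f_i=\sum_{k\equiv i\ (\mathrm{mod}\ 2)}\varepsilon_k\chi(\tau/s_k),\qquad J_i(p)=\int_Se^{-pf_i}d\theta .$$
Each $f_i$ is smooth and even, satisfies $0\le f_i\le\eta$, and vanishes exactly at the points $\pm e_j$.

Let $k\equiv i\pmod 2$. On $\{\tau\ge2s_k\}$ we have $f_i\ge\varepsilon_k$, so $J_i(p_k)\le(1+|S|)A(s_{k-1})/k$. On $\{\tau<s_{k-1}\}$ we have $p_kf_{1-i}\le p_k\sum_{j>k}\varepsilon_j\le1$, so $J_{1-i}(p_k)\ge A(s_{k-1})/e$. Therefore
$$\frac{J_i(p_k)}{J_{1-i}(p_k)}\to0\qquad\text{as }k\to\infty\text{ with }k\equiv i\pmod 2.\tag{17}$$

**The domain.** Let $a_0=0$, $a_1=(5,\dots,5)$, and
$$D_i=a_i+\{r\theta:0\le r<e^{f_i(\theta)}\}.$$
Join $D_0$ and $D_1$ by a thin smooth tube. This gives a $C^\infty$ domain $\Omega\supset D_0\cup D_1$ that agrees with $D_0\cup D_1$ outside the $\eta$-neighbourhood of the segment $[a_0,a_1]$.

For small $\eta$, the points $a_i\pm e_j$ remain on $\partial\Omega$, and every point with $\rho\ge1$ lies within $1/\sqrt N$ of $a_0$ or $a_1$. Measuring the distance to the points $a_i\pm e_j$ gives
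$$\rho(x)^2\le1-\frac2{\sqrt N}|x-a_i|+|x-a_i|^2.\tag{18}$$
So $R=1$, the only incentres are $a_0$ and $a_1$, and $\Gamma(a_i)=\{a_i\pm e_j\}$.

**Comparison of the chambers.** Apply Theorem 2 at $a_i$, with a set $\Sigma_i\subset\partial D_i\cap\partial\Omega$ symmetric about $a_i$. The curvature weight is bounded above and below by positive constants, and $\int_{\Sigma_i}|z-a_i|^{1-p}d\sigma$ is comparable to $J_i(p)$. Hence, for large $p$,
$$\Lambda_p\le C\min(J_0(p),J_1(p)).\tag{19}$$

Suppose $x_p\to a_i$ along a sequence. By (12) and (18), $|x_p-a_i|=O(p^{-1}\log p)$, so $p|x_p-a_i|^2\to0$. For $z\in\Sigma_i$ and $z^*=2a_i-z$, convexity of $s\mapsto s^{(1-p)/2}$ gives
$$|z-x_p|^{1-p}+|z^*-x_p|^{1-p}\ge2\big(|z-a_i|^2+|x_p-a_i|^2\big)^{\frac{1-p}2}=(2+o(1))|z-a_i|^{1-p},$$
uniformly in $z$. By Theorem 2, $\Lambda_p\ge cJ_i(p)$ along this sequence.

In view of (17) and (19), no subsequence of $x_{p_k}$ with $k\equiv i\pmod 2$ can converge to $a_{1-i}$. Thus $x_{p_{2k}}\to a_0$ and $x_{p_{2k+1}}\to a_1$. By [EP1], the corresponding extremals converge uniformly to $U_{a_0}$ and $U_{a_1}$. These functions differ, since their unique maximum points differ. ∎
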